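# Pandora's Box Restocked: Robust Search with Arbitrary Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker (DM) pays to inspect offers from $n$ sellers. She knows only the range of the rewards, and she minimizes her maximal regret relative to a searcher who knows each seller's distribution. We solve this problem exactly for every $n$ and every common inspection cost. The case $n=1$ is the classical sequential search problem with an unknown offer distribution. An optimal rule fixes a budget and an aspiration level in advance, and the worst case is a single seller who occasionally has a perfect offer. Choice overload follows with no restriction on the distributions. We also treat the model of Auster and Che (2025), in which each seller has one box. There we determine exactly when arbitrary rewards leave their binary value unchanged, and we find the exponential law that replaces it when search is cheap.

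## 1. Introduction

A shopper on a large platform can browse many stores, each with more listings than she could ever read. A job seeker can apply in many local markets. Neither knows what a typical offer from a given source looks like, or whether good offers exist at all. How long should they look, and does it help to have more places to look?

When the distributions are known, McCall (1970) and Weitzman (1979) give the answer: sample the source with the highest reservation value until an offer exceeds that value. Without a prior, exact results are scarce even for one source. Auster and Che (2025) study a minmax-regret DM who faces $n$ boxes, each holding a fixed prize or nothing. They show that the worst case is a needle in a haystack and that larger menus discourage search. They single out binary rewards as their main limitation. For arbitrary rewards, they show that very large menus are rejected, and they solve the two-box problem on a range of parameters.

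This paper allows arbitrary rewards. There are $n$ sellers, each with an unlimited stock of boxes whose rewards follow an unknown, seller-specific distribution on $[0,1]$. A box costs $c$ to open. The DM compares herself with a searcher who knows the distributions but must also open boxes to see what they hold. If every seller had just one box, this would be exactly the arbitrary-reward problem of Auster and Che.

Our main result, Theorem 1, gives the value and an optimal rule for all $n$ and $c$. The DM rotates among the sellers for a number of rounds chosen in advance. She stops early if an offer meets a fixed aspiration level, and otherwise takes the best offer she has seen. No attempt to estimate the distributions, or to favor sellers who look promising, improves her guarantee. With one seller and a small cost, she should be prepared to spend about 29% of the reward range and should stop at any offer above about 71% of it. With three or more sellers, the minmax regret is
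$$\min\Big\{1-c,\ \frac{n-1}{n}\Big(1-\frac c2\Big)\Big\}.$$

The hard part is to show that Nature gains nothing from intermediate rewards. With binary rewards, removing a prize never helps the DM. With arbitrary rewards this monotonicity is lost: a mediocre offer may end the search too early, and a slightly worse one may prolong it in vain. We show that a single aspiration level controls both dangers.

The solution predicts choice overload. Every optimal rule opts out with positive probability once there are more than about $c^{-1/2}$ sellers, and opts out for sure beyond about $2/c$.

The last part of the paper returns to one box per seller, where the conclusion is quite different. For $n\ge2$, the binary value remains correct if and only if $1/c\le 1+\frac{n(n+1)}{2(n-1)}$. When the total cost $C$ of a large menu is small, Nature can use a ladder of ever better rewards. The DM's gain over exhaustive search is then of order $Ce^{-1/(eC)}$, against order $C^2$ with binary rewards.

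**Related Literature.** The closest paper is Auster and Che (2025). We take from it the needle-in-a-haystack environment, the use of a belief at which search just breaks even, and the observation that equally promising boxes are searched all or not at all. Theorem 3 extends their two-box threshold to every $n$.

Search from an unknown distribution was studied in Bayesian form by Rothschild (1974). Schlag and Zapechelnyuk (2021) remove the prior and require a payoff ratio to hold after every history. They describe the ex-ante problem as unsolved, noting the two-period results of Bergemann and Schlag (2011) and Parakhonyak and Sobolev (2015). Theorem 1 solves the ex-ante problem when costs are additive and regret is a payoff difference. It does not cover their discounted ratio criterion. Kalayci, Raman and Dughmi (2025) use our regret measure for a single source, and bound it for a learning rule when the distribution lies in a known family. Malladi (2025) obtains choice overload in a spatial model of robust search.

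Our rule combines the fixed sample size of Stigler (1961) with the satisficing of Simon (1955). Two-point worst cases are familiar in minmax-regret problems, including that of Schlag and Zapechelnyuk. The proofs also use two standard devices: mean-preserving spreads, as in prophet inequalities (Hill and Kertz, 1982), and chains of instances that the DM cannot tell apart in time, as in lower bounds for online algorithms.

## 2. Setting

Each seller $i\in\{1,\dots,n\}$ has an unlimited stock of boxes. Given a profile $F=(F_1,\dots,F_n)$ of distributions on $[0,1]$, all rewards are independent, and those of seller $i$ have distribution $F_i$. The upper bound $1$ is a normalization. Opening a box costs $c\in(0,1)$. The DM may stop at any time and take the best reward she has seen, or an outside option worth zero. A *rule* $a$ is any randomized, history-dependent plan. Its expected payoff net of costs is $u(a,F)$.

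**EU benchmark.** Let $X_i\sim F_i$, and let the reservation value $z_i$ solve $\mathbb E(X_i-z_i)^+=c$. A searcher who knows $F$ obtains
$$V(F)=\max\{0,z_1,\dots,z_n\}.$$
We also use the following standard fact (Weitzman, 1979).

> (W) With best reward $y\ge0$ in hand, no continuation is worth more than $\max\{y,V(F)\}$.

It holds because $\mathbb E\max\{x,X_i\}-c\le x$ whenever $x\ge z_i$. Hence $\max\{y,V(F)\}$, net of accumulated costs, is a supermartingale under any rule.

**Robust search.** The DM does not know $F$. She commits to a rule, which is *robustly optimal* if it attains
$$R^*=\inf_a\ \sup_F\ \big[V(F)-u(a,F)\big].$$
Nature may randomize over $F$, which correlates rewards within and across sellers. A searcher who knows only the mixture earns at most the average of $V(F)$, so the DM's guarantee extends to all such environments.

**Strategies and payoffs.** A *round* opens one box from each seller, in a fresh uniformly random order. The *budget rule* $(t,b)$, with $t\ge0$ and $b\in(0,1]$, works as follows.

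1. Draw $N\in\{\lfloor t\rfloor,\lfloor t\rfloor+1\}$ with mean $t$.
2. Search for at most $N$ rounds, stopping at once at any reward of at least $b$.
3. Take the best reward seen.

A *$p$-needle* is a profile in which one seller's boxes hold $1$ with probability $p$ and $0$ otherwise, while all other boxes are empty. The *empty profile* has $p=0$. Define
$$G_t(p)=1-\mathbb E(1-p)^N,\qquad \beta=1+\frac{(n-1)c}{2},\qquad \hat p=\frac{nc}{\beta},\qquad w(p)=\beta\Big(1-\frac{\hat p}{p}\Big).$$
The function $G_t(p)$ is continuous, and it is nondecreasing and concave in each argument separately.

Against a $p$-needle, one round has expected net payoff
$$p\Big(1-\frac{(n+1)c}{2}\Big)-(1-p)nc=p\,w(p). \tag{1}$$
So $w(p)$ is the payoff from rotating until a prize appears, $\hat p$ is the frequency at which this breaks even, and the budget rule earns $G_t(p)w(p)$. The informed searcher earns the positive part of
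$$1-\frac cp=A+\frac{w(p)}{n},\qquad\text{where } A=1-\frac\beta n=\frac{n-1}{n}\Big(1-\frac c2\Big). \tag{2}$$
Note that $\hat p<1$ if and only if $(n+1)c<2$.

## 3. Analysis and Main Results

We first find the best protection against needles, and then show that it can be extended to every profile.

**Single seller $n=1$:** A budget $t$ wastes $ct$ if all boxes are empty. Against a $p$-needle with $p\ge c$, it loses $(1-G_t(p))(1-c/p)$ by giving up too soon. The first regret rises with $t$ and the second falls, which suggests equating the first with the worst case of the second.

**Multiple sellers $n\ge2$:** Now the DM also wastes effort on the wrong sellers. At the frequency $\hat p$, this waste absorbs her entire surplus, while the informed searcher still earns $A$. The next lemma shows that no other search pattern avoids it.

**Lemma 1 (Needle in the haystack).** *Fix a rule, let $L$ be the number of boxes it opens under the empty profile, and suppose $\mathbb EL<\infty$. Against a $p$-needle at a uniformly drawn seller, with $p\in(0,1]$, its payoff is at most $w(p)\,\mathbb E\,G_{L/n}(p)$. If $p<1$, equality requires that $L$ be a multiple of $n$ almost surely.*

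### 3.1 The Optimal Budget and Aspiration Level

Suppose $(n+1)c<2$. By (2), the largest regret of budget $t$ against needles with $p\ge\hat p$ is
$$\rho(t)=\max_{p\in[\hat p,1]}\Big\{A+w(p)\Big(\frac1n-G_t(p)\Big)\Big\}.$$
This function is continuous, nonincreasing and at least $A$, with $\rho(0)=1-c$. Define $t^*>0$ as the unique solution of
$$nct=\rho(t)\quad\text{if } n\le2,\qquad\qquad G_t(\hat p)=\frac1n\quad\text{if } n\ge3,$$
and set
$$b^*=\begin{cases}1-\rho(t^*)&\text{if } t^*>1,\\[2pt] 1-(n+1)c/3&\text{if } t^*\le1.\end{cases}$$

**Theorem 1.** *Let $n\ge1$ and $c\in(0,1)$.*

1. *If $(n+1)c\ge2$, opting out is robustly optimal and $R^*=1-c$.*
2. *If $(n+1)c<2$, the budget rule $(t^*,b^*)$ is robustly optimal and $R^*=\rho(t^*)$. For $n\ge3$ this gives*
$$R^*=\frac{n-1}{n}\Big(1-\frac c2\Big),$$
*and a $\hat p$-needle at a uniformly drawn seller is an optimal strategy for Nature.*

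*In both cases the value is unchanged if Nature is restricted to needles and the empty profile.*

With one or two sellers, the budget balances the fear that there is nothing to find against the fear of quitting too early. With three or more, the first fear no longer binds. Regret then comes from not knowing which seller to visit, and the budget is set so that the worst-case needle is found with probability exactly $1/n$. When the budget exceeds one round, the DM accepts precisely those offers that are within $R^*$ of the best possible reward.

**Outline of the proof.** Lemma 1 gives the lower bound. For the upper bound, we divide profiles according to whether the informed searcher is less or more demanding than the DM. Both of the following lemmas assume $(n+1)c<2$.

**Lemma 2.** *If $V(F)<b^*$, the rule $(t^*,b^*)$ has regret at most $\rho(t^*)$.*

Here the danger is excessive search, since some offers satisfy the informed searcher but not the DM. We bound regret by a convex function of the frequency of offers that satisfy both. One endpoint is a needle. At the other, the DM always exhausts her budget, but recall recovers enough of the loss.

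**Lemma 3.** *If $V(F)\ge b^*$, the rule $(t^*,b^*)$ has regret at most $\rho(t^*)$.*

Here the danger is a *decoy*, an offer just good enough to end the search. We condition on the first round that contains one, and show that the DM's payoff remains high enough whichever round this is.

## 4. Comparative Statics

### 4.1 Adding sellers

Optimal rules need not be unique, so we state choice overload as a restriction on all of them.

**Theorem 2.** *Let $n\ge3$. If $(n+1)c<2$, the largest probability of initiating search among robustly optimal rules is*
$$\min\Big\{1,\ \frac1{n^2c}+\frac{n-1}{2n^2}\Big\},$$
*which is nonincreasing in $n$. If $(n+1)c>2$, no robustly optimal rule initiates search.*

For example, take $c=0.001$ and $n=100$. Every optimal rule starts searching with probability below $0.11$. With $100$ single binary boxes at the same cost, the probability is about $0.95$.

The budget is hump-shaped in $n$. Write $T=nct$ and $p=\lambda\hat p$, and let $c\to0$. For each $T>0$, $G_t(p)$ converges to $1-e^{-\lambda T}$ uniformly in $\lambda$. Hence $nct^*\to\ln\frac n{n-1}$ for $n\ge3$. For $n\le2$ the limit solves
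$$T=\max_{\lambda\ge1}\Big\{1-\frac1n+\Big(1-\frac1\lambda\Big)\Big(e^{-\lambda T}-1+\frac1n\Big)\Big\}.$$
For $n=1$, the first-order condition gives $T=y^2/(1+y)\approx0.2905$, where $y>0$ solves $y^2e^y=1$. The limits, rounded, are as follows.

| Sellers $n$ | 1 | 2 | 3 | 4 | 10 |
|---|---|---|---|---|---|
| Regret $R^*$ | 0.29 | 0.51 | 0.67 | 0.75 | 0.90 |
| Budget $nct^*$ | 0.29 | 0.51 | 0.41 | 0.29 | 0.11 |
| Aspiration $b^*$ | 0.71 | 0.49 | 0.33 | 0.25 | 0.10 |

### 4.2 Changing the cost profile

Now let seller $i$'s boxes cost $c_i\in(0,1)$, and write $R^*(c_1,\dots,c_n)$ for the minmax regret.

**Proposition 1.** *The minmax regret is nonincreasing in each $c_i$. In particular, if $n\ge3$ and $(n+1)\max_ic_i\le2$, then*
$$\frac{n-1}{n}\Big(1-\frac{\max_ic_i}{2}\Big)\le R^*(c_1,\dots,c_n)\le\frac{n-1}{n}\Big(1-\frac{\min_ic_i}{2}\Big).$$

Cheaper inspection thus never lowers minmax regret. When all costs are small, even very unequal costs leave it almost unchanged, because Nature can make a cheap seller's prizes proportionally rare.

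## 5. Discussion and Robustness

### 5.1 Finite Stocks

Unlimited stocks are a convenience. Suppose that $(n+1)c<2$ and that each seller has $m\ge\lceil t^*\rceil$ boxes. The rule of Theorem 1 is still feasible and the informed searcher is weakly worse off, so the guarantee $R^*$ stands.

The lower bound uses only the empty profile and needles with $p\ge\hat p$. Against these needles the informed searcher now earns $(1-(1-p)^m)(1-c/p)$. The value therefore lies between $R^*-(1-\hat p)^m$ and $R^*$.

### 5.2 One Box per Seller

With one box per seller, Nature may as well choose deterministic rewards, which turns the informed searcher into an oracle. This is the model of Auster and Che. Let $R^{\rm one}$ be its value with rewards in $[0,1]$, and $R^{\rm bin}$ its value with rewards in $\{0,1\}$. For equal costs and $(n+1)c<2$, their binary solution starts searching with probability $Q=(1-c)/\beta$ and has regret $R^{\rm bin}=ncQ$.

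**Theorem 3.** *Let $n\ge2$ and let all costs equal $c$. Then $R^{\rm one}=R^{\rm bin}$ if and only if*
$$\frac1c\le1+\frac{n(n+1)}{2(n-1)}.$$

For a given $c$, at most five menu sizes $n\ge2$ satisfy both this condition and $(n+1)c<2$. At all smaller sizes $n\ge2$, intermediate rewards strictly help Nature. The next result measures by how much, and it allows arbitrary costs.

**Theorem 4.** *Let $C=\sum_ic_i$ and $\bar c=\max_ic_i$. Then*
$$\frac1{20}\,Ce^{-1/(eC)}-\bar c\ \le\ C-R^{\rm one}\ \le\ e\,Ce^{-1/(eC)}+\bar c.$$
*Moreover, every rule with maximal regret at most $C$ opts out with probability at most $e^{1-1/(eC)}+\bar c/C$.*

Exhaustive search has maximal regret $C$, so $C-R^{\rm one}$ is what the DM gains from being able to stop. Take equal costs and let $n\to\infty$ with $C<2$ fixed. With binary rewards, this gain tends to $C^2/(2+C)$ and the opt-out probability tends to $C/(2+C)$. With arbitrary rewards, both are exponentially small in $1/C$, and the gain is determined up to a universal constant factor.

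The reason is a ladder. A DM who stops early at one reward level is exposed to a slightly better reward in a box she skips. To make up for this she must stop still earlier at the next level, and the requirement grows geometrically along the ladder.

## 6. Conclusion

Sequential search from unknown bounded distributions has a simple minmax-regret solution: a budget, an aspiration level, and equal attention to all sellers. With deep stocks, the needle in a haystack is the worst case among all distributions, and it produces choice overload. With one box per seller, it is the worst case only near or beyond the point where search ceases.

Some questions remain open. Outside the range of Theorem 3, we have bounds for the one-box model rather than an exact value, and the same is true of unequal costs with unlimited stocks. We have also assumed commitment throughout.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

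We may assume that the rule stops on finding a prize, since this only raises its payoff. Fix its internal randomization. It is then a list of $L$ sellers, visited in turn while the boxes are empty.

Let $q=1-p$, and let $m_i(j)$ count the visits to seller $i$ among the first $j$ entries. The first $j$ boxes are all empty with probability $S_j=\frac1n\sum_iq^{m_i(j)}$, and the payoff is $1-S_L-c\sum_{j=0}^{L-1}S_j$.

Since $m\mapsto q^m$ is convex, rotating among the sellers minimizes every $S_j$ at once. The payoff is therefore at most $f(L)$, the payoff of a rotating list of length $L$. By (1), $f(kn)=(1-q^k)w(p)$. For $0\le r<n$,
$$f(kn+r+1)-f(kn+r)=q^k\Big[\frac pn-c\Big(1-\frac{rp}{n}\Big)\Big].$$
These increments rise with $r$, strictly if $p<1$. So between consecutive multiples of $n$, the function $f$ lies below its chord, strictly if $p<1$. The chord is $G_{L/n}(p)w(p)$. Averaging over the rule's randomization completes the proof. ∎

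### A.2 Two Auxiliary Lemmas

In Sections A.2–A.4, assume $(n+1)c<2$ and write
$$t=t^*,\quad b=b^*,\quad G=G_t,\quad R=\rho(t),\quad k=\lfloor t\rfloor,\quad\theta=t-k.$$
Since $1-G(p)=(1-p)^k(1-\theta p)$, we have
$$1-e^{-tp}\le G(p)\le tp,\qquad\text{and } G(p)=tp\text{ if } t\le1. \tag{3}$$

**Lemma A.1.**

*(a) We have $nct\le R$, and*
$$1-\frac cp-G(p)w(p)\le R\qquad\text{for all } p\in(0,1]. \tag{4}$$

*(b) If $t>1$, then $n^2c<\beta$, $\ b\ge nc$, and $(n+1)^2c\le8R$.*

*(c) Let $n\ge3$. Then $R=A$. If $t\le1$, then $nct=\beta/n$. If $t>1$, then $\beta<9/8$ and $nct\le\beta/(n-1)$.*

*Proof.* Observe that $nct=\beta t\hat p$, and that $G(\hat p)\ge1/n$ implies $R=A$.

We first show that $G(\hat p)\le1/n$. This is clear unless $n=2$. In that case, $G(\hat p)>1/2$ would give both $R=A<1/2$ and $R=\beta t\hat p\ge G(\hat p)>1/2$, a contradiction.

For $p\ge\hat p$, inequality (4) holds by the definition of $\rho$. For $p<\hat p$, we have $w(p)<0$ and $G(p)\le1/n$, so by (2) the left side of (4) is at most $A\le R$.

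If $t>1$, then $\hat p=G_1(\hat p)<G(\hat p)\le1/n$, which is the inequality $n^2c<\beta$. For $p\ge\hat p$, we then have $G(p)\ge\hat p$ and $0\le w(p)\le\beta$. Hence $R\le A+\beta(1/n-\hat p)=1-nc$, that is, $b\ge nc$.

For $n\le2$, we have $nct=R$ by definition. If also $t>1$, then $8R>8nc\ge(n+1)^2c$.

Finally, let $n\ge3$, so that $G(\hat p)=1/n$ and $R=A=1-\beta/n$.

- If $t\le1$, then $t\hat p=1/n$ and $nct=\beta/n$. Since $(n+1)c<2$, we have $\beta/n<2/(n+1)\le1/2$, so $nct<R$.
- If $t>1$, then $\beta-1=(n-1)c/2<\beta(n-1)/(2n^2)\le\beta/9$. Thus $\beta<9/8$ and $R>5/8$. By (3), $t\hat p\le\ln\frac n{n-1}\le\frac1{n-1}$, so $nct\le\beta/(n-1)<9/16<R$. Also, $(n+1)^2c\le\frac{16}{9}n^2c<2<8R$. ∎

**Lemma A.2.** *For all $s\in(0,1]$,*
$$b\,(1-G(s))-\frac cs+nct\le R. \tag{5}$$

*Proof.* Write $g=1-G$. For $n\le2$ we have $nct=R$, so (5) says that $b\,s\,g(s)\le c$.

*Case $n=1$, $t\le1$.* Inequality (4) at $p=s$ reads $g(s)-c/s+ct\le R$, which implies (5).

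*Case $n=1$, $t>1$.* Here $b=1-R$. The logarithmic derivative of $sg(s)$ is at most $1/s-t$, so it suffices to consider $s\le1/t$. Put $x=c/s$, so that $x\ge R$. We need $bg(s)\le x$, which is immediate if $x\ge1-R$. If $R\le x<1-R$, then (4) reads $g(s)(1-x)\le R$, and
$$bg(s)\le\frac{R(1-R)}{1-x}\le x.$$

*Case $n=2$.* Here $2ct=R\ge A=1/2-c/4$. If $t\le1$, then $sg(s)\le1/(4t)=c/(2R)$ and $b=1-c\le2R$, which suffices.

If $t>1$, then $4c<\beta$ gives $c<2/7$ and hence $R>3/7$. By (3), $sg(s)\le1/(et)=2c/(eR)$. This suffices because $2b=2(1-R)<8/7<eR$.

For $n\ge3$, put $\lambda=s/\hat p$, so that $c/s=\beta/(n\lambda)$.

*Case $n\ge3$, $t\le1$.* Now $G(s)=\lambda/n$ and $nct=\beta/n=1-R$. So (5) is equivalent to
$$2\beta-n(1-b)\le b\lambda+\beta/\lambda.$$
The right side is at least $2\sqrt{b\beta}$, and the left side equals $2+(n-1)c-n(n+1)c/3$. For $n\ge4$, the left side is at most $2b\le2\sqrt{b\beta}$, because $3(n-1)\le(n-2)(n+1)$. For $n=3$, it equals $2(1-c)$, and $b\beta-(1-c)^2=c(5-7c)/3>0$ because $c<1/2$.

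*Case $n\ge3$, $t>1$.* Now $b=1-R=\beta/n$ and $c/s=b/\lambda$. By (3), $t\hat p\ge1/n$, so $g(s)\le e^{-\lambda/n}\le n/(e\lambda)$. Hence $g(s)-1/\lambda\le(1-e/n)g(s)\le1-e/n$. Using Lemma A.1(c) and $\frac1{n-1}\le\frac1n+\frac3{2n^2}$,
$$bg(s)-\frac cs+nct+(1-R)\le\beta\Big(\frac2n-\frac e{n^2}+\frac1{n-1}\Big)\le\beta\Big(\frac3n-\frac1{n^2}\Big)<\frac98\cdot\frac89=1.$$
This is (5). ∎

### A.3 Proof of Lemma 2

Let $z=V(F)<b$. If $z=0$, regret is at most the expected cost, which is at most $nct\le R$. So suppose that $z>0$ is the reservation value of seller 1, and let $X\sim F_1$.

**Step 1: Emptying the other sellers' boxes weakly lowers the DM's payoff.** First replace their rewards below $b$ by zero. This leaves the stopping time unchanged and weakly lowers the final reward.

Now compare with the profile in which all their rewards are zero, using the same random orders and the same draws from seller 1. The two searches agree until the DM opens another seller's box holding at least $b$. In the first profile she stops with at least $b$. In the second she holds some $y<b$, and by (W) her continuation is worth at most $\max\{y,z\}<b$.

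Emptying these boxes does not change $V(F)$, so we assume they are empty.

**Step 2: A convex bound.** Define
$$s=\Pr(X>z)>0,\quad \alpha=\Pr(X\ge b)\le s,\quad h=\mathbb E[X\mid X\ge b],\quad \ell=\mathbb E[X\mid z<X<b].$$
Set a conditional mean equal to $b$ if its event is null. Then $\ell\le b\le h\le1$, and the equation $\mathbb E(X-z)^+=c$ becomes
$$z=\ell+(h-\ell)\frac\alpha s-\frac cs.$$

Consider the first $N$ draws from seller 1. With probability $G(\alpha)$, one of them is at least $b$, and the first such draw has mean $h$. With probability $G(s)-G(\alpha)$, none is at least $b$ but one exceeds $z$, and the first such draw has mean $\ell$. The DM's expected reward is therefore at least $hG(\alpha)+\ell(G(s)-G(\alpha))$.

Her expected cost $K(\alpha)$ is the same as against an $\alpha$-needle. Thus $K(0)=nct$ and $K(s)=G(s)(1-w(s))$. Given $N$ and the orders, each scheduled box is opened with a probability that is a nonnegative integer power of $1-\alpha$. So $K$ is convex.

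Regret is therefore at most
$$\ell(1-G(s))-\frac cs+(h-\ell)\Big(\frac\alpha s-G(\alpha)\Big)+K(\alpha).$$
With $h$, $\ell$ and $s$ held fixed, this expression is convex in $\alpha\in[0,s]$, so it is largest at an endpoint. At $\alpha=0$ it is at most $R$ by (5), since $\ell\le b$. At $\alpha=s$ it equals
$$h(1-G(s))-\frac cs+K(s)\le1-\frac cs-G(s)w(s),$$
which is at most $R$ by (4). ∎

### A.4 Proof of Lemma 3

Let $z=V(F)\ge b$ be the reservation value of seller 1.

**Step 1: Reduction to three reward levels.** Make the following replacements.

- Replace every reward below $b$ by $0$.
- Replace the other sellers' remaining rewards by $b$.
- Replace each remaining reward of seller 1 by a lottery on $\{b,1\}$ with the same mean.

The stopping time is unchanged, and the DM's expected payoff weakly falls. Let $p$ be the resulting probability that a box of seller 1 holds $1$. Convexity of $x\mapsto(x-z)^+$ gives $p(1-z)\ge c$, so $p>0$ and $z\le1-c/p$. It thus suffices to show that the DM earns at least
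$$\gamma:=1-\frac cp-R.$$
Write $q=1-p$, $w=w(p)$ and $\kappa=(n+1)c/2$, so that $\kappa\le nc$. By (4), $G(p)w\ge\gamma$.

**Step 2: The first round with a decoy.** Generate the rewards in two stages. First mark some boxes as decoys, holding $b$, and leave the others empty. Then, independently, overwrite each box of seller 1 with the reward $1$ with probability $p$.

Condition on all the marks. If there are none, the DM faces a $p$-needle and earns $G(p)w\ge\gamma$. Otherwise, let $\tau$ be the first round with a mark, and let $d\ge0$ be the number of marked boxes of other sellers in that round. Search ends in round $\tau$ at the latest. If $v$ is the expected net payoff of that round, conditional on entering it, the DM's payoff is
$$u=w\,\mathbb E\big[1-q^{\min\{N,\tau-1\}}\big]+\Pr(N\ge\tau)\,q^{\tau-1}v. \tag{6}$$

In a uniformly random order, the first of $j$ specified boxes has expected position $(n+1)/(j+1)$. With $D=\max\{d+1,2\}$, it follows that
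$$v\ge p\Big[\frac{1+db}{d+1}-\frac{2\kappa}{d+2}\Big]+q\Big[b-\frac{2\kappa}{D}\Big]. \tag{7}$$
Both brackets are at least $b-\kappa$. Recall from (1) that $pw=p(1-\kappa)-q\,nc$.

**Step 3: The case $t\le1$.** If $\tau\ge2$, then $u=G(p)w\ge\gamma$. If $\tau=1$, then $u=tv$. Since $1-b=2\kappa/3$, the first bracket in (7) exceeds $1-\kappa$ by
$$d\kappa\Big(\frac1{d+2}-\frac2{3(d+1)}\Big)\ge0.$$
The second bracket is at least $-nc$. So $v\ge pw$, and $u\ge tpw=G(p)w\ge\gamma$.

**Step 4: The case $t>1$.** Now $b=1-R$ and $\gamma=b-c/p$. By Lemma A.1(b),
$$pR+\frac{2c}{p}\ge\sqrt{8Rc}\ge2\kappa.$$
Hence (7) gives
$$v\ge b+\frac{pR-2\kappa}{D}\ge b-\frac{2c}{pD}\ge\gamma.$$
Since $b\ge nc$, we also have $v\ge b-\kappa\ge0$.

Suppose first that $w\le0$. Then (6) and $v\ge0$ give $u\ge w\,\mathbb E[1-q^N]=G(p)w\ge\gamma$.

Suppose next that $w>0$, so that $w\ge G(p)w\ge\gamma$. There are three possibilities.

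- If $\tau\le k$, then $u=(1-q^{\tau-1})w+q^{\tau-1}v\ge\gamma$.
- If $\tau\ge k+2$, then $u=G(p)w\ge\gamma$.
- If $\tau=k+1$, then $u=(1-q^k)w+\theta q^kv$. When $v\ge pw$, this is at least $G(p)w\ge\gamma$. When $v<pw$, we use $k\ge1$ and $v\ge0$ to get $u\ge pw>v\ge\gamma$.

Averaging over the marks completes the proof. ∎

### A.5 Proof of Theorem 1

A rule with $\mathbb EL=\infty$ has infinite regret under the empty profile, so we consider only rules with $\mathbb EL<\infty$.

If $(n+1)c\ge2$, then $w(1)\le0$. By Lemma 1, every rule has regret at least $1-c$ against a uniformly placed $1$-needle. Opting out attains this bound, because $V(F)\le1-c$ for all $F$.

Now let $(n+1)c<2$. Lemmas 2 and 3 show that the rule $(t^*,b^*)$ guarantees $\rho(t^*)$.

For the converse, take any rule and put $t=\mathbb EL/n$. Its regret under the empty profile is $nct$. For $p\ge\hat p$, Lemma 1 and Jensen's inequality bound its payoff against a uniformly placed $p$-needle by $G_t(p)w(p)$. So its maximal regret is at least $\max\{nct,\rho(t)\}$.

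For $n\le2$, this is at least $\rho(t^*)=nct^*$, because $nct$ is increasing and $\rho$ is nonincreasing. For $n\ge3$, the $\hat p$-needle alone forces regret at least $A$, which equals $\rho(t^*)$ by Lemma A.1(c). These lower bounds use only needles and the empty profile. ∎

### A.6 Proof of Theorem 2

Let $(n+1)c<2$, and take a robustly optimal rule that initiates search with probability $\pi$. Its regret against a uniformly placed $\hat p$-needle is at most $A$, so its payoff there is at least zero. Lemma 1 then holds with equality at $\hat p$. Hence, almost surely, $L\ge n$ whenever $L>0$.

For $p<\hat p$ we have $w(p)<0$, so Lemma 1 bounds the payoff by $\pi p\,w(p)$. By (2), regret is then at least $A+w(p)(1/n-\pi p)$, which forces $\pi p\le1/n$. Letting $p\uparrow\hat p$ gives
$$\pi\le\frac1{n\hat p}=\frac1{n^2c}+\frac{n-1}{2n^2}.$$
The rule of Theorem 1 initiates search with probability $\min\{1,t^*\}=\min\{1,1/(n\hat p)\}$, so the bound is attained.

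If $(n+1)c>2$, then $w(1)<0$. By Lemma 1, a rule that searches with positive probability has negative payoff against a uniformly placed $1$-needle. Its regret then exceeds $1-c$. ∎

### A.7 Proof of Proposition 1

Let $c_i'\le c_i$ for all $i$, and let $a'$ be a rule for the lower costs. Under the higher costs, imitate $a'$ as follows. When $a'$ requests a box from seller $i$, open one with probability $c_i'/c_i$ and report its reward. Otherwise, report zero at no cost.

The reports are independent, with distributions $F_i'=(c_i'/c_i)F_i+(1-c_i'/c_i)\delta_0$, and each request costs $c_i'$ in expectation. So the imitation earns under $F$ exactly what $a'$ earns under $F'$.

If $X_i'\sim F_i'$, then $\mathbb E(X_i'-z)^+/c_i'=\mathbb E(X_i-z)^+/c_i$ for all $z\ge0$. The informed values therefore coincide as well, and the imitation's maximal regret is at most that of $a'$. The displayed bounds follow from Theorem 1. ∎

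### A.8 Proof of Theorem 3

If $(n+1)c\ge2$, both values equal $1-c$, by the argument for part 1 of Theorem 1, and the stated condition holds.

Otherwise, measure payoffs in units of $c$. A box then costs $1$, the top reward is $U=1/c>(n+1)/2$, and
$$Q=\frac{U-1}{U+(n-1)/2},\qquad \frac{1-Q}{Q}=\frac{n+1}{2(U-1)},\qquad U-1-Q\Big(U-\frac{n+1}2\Big)=nQ. \tag{8}$$

**The binary problem.** We recall the argument of Auster and Che. Nature hides one prize in a uniformly drawn box with probability $\mu=n/(U+(n-1)/2)$, and otherwise leaves all boxes empty. A plan that quits after $j$ empty boxes, or at the prize, earns
$$\mu\Big(\frac{Uj}{n}+\frac{j(j-1)}{2n}\Big)-j.$$
This is strictly convex in $j$ and vanishes at $j=0$ and $j=n$. So every rule has expected regret at least $\mu(U-1)=nQ$. Searching until a prize appears with probability $Q$, and otherwise opting out, attains this value in the binary problem.

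A rule that guarantees $nQ$ must use only $j\in\{0,n\}$, and must have regret exactly $nQ$ when all boxes are empty. Hence it starts with probability $Q$, and once started it never quits early while it has seen only zeros.

**Sufficiency.** Consider the following rule. With probability $Q$, open boxes in uniformly random order, and stop at the $k$th box if its reward is at least
$$b_k=U-\frac{n-k+1}{2}.$$
Otherwise opt out.

Fix a reward vector with maximum $M$. If $M\le1$, the oracle earns zero and regret is at most $nQ$. So let $M>1$. Single out a box holding $M$, and condition on the order $y_1,\dots,y_{n-1}$ of the other rewards. The position $i$ of the chosen box is uniform on $\{1,\dots,n\}$.

Suppose first that $y_j\ge b_j$ for some $j$, and take the least such $j$. If $i\le j$, then $M\ge y_j\ge b_j\ge b_i$, so the DM stops at position $i$ and earns $M-i$. If $i>j$, she earns at least
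$$b_j-j=U-\frac{n+j+1}{2}\ge\mathbb E[M-i\mid i>j].$$
Conditional on starting, she thus earns at least $M-(n+1)/2$. Her regret is at most $M-1-Q(M-(n+1)/2)$. This increases in $M$ and equals $nQ$ at $M=U$, by (8).

Suppose instead that $y_j<b_j$ for all $j$. Since the thresholds increase, only the chosen box can trigger a stop. Let $r$ be the number of $k\in\{1,\dots,n\}$ with $b_k\le M$, so that $M\le U-(n-r)/2$. Conditional on starting, the DM obtains $M$, and the expected number of boxes she leaves unopened is
$$\sum_{i=1}^r\frac{n-i}{n}\ge\frac{r(n-1)}{2n}.$$
By (8), her regret is at most
$$nQ+Q\Big[\frac{(n+1)(M-1)}{2(U-1)}-1-\frac{r(n-1)}{2n}\Big]\le nQ+Q(n-r)\Big[\frac{n-1}{2n}-\frac{n+1}{4(U-1)}\Big].$$
The last bracket is nonpositive under the condition of the theorem.

**Necessity.** If the condition fails, there is a reward $v$ with
$$1+\frac{2(U-1)}{n+1}<v<U-\frac n2.$$
Restrict Nature to rewards in $\{0,v,U\}$, and suppose this finite game has value $nQ$. Take an optimal rule and relabel the boxes uniformly at random. The resulting rule is optimal, samples in uniformly random order, and bases its stopping decisions only on the sequence of rewards and its own randomization. As shown above, it starts with probability $Q$ and does not quit early after only zeros.

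Consider the vector with one reward $v$ and zeros elsewhere. If the rule always opened every box after starting, its regret would be $(1-Q)(v-1)+Q(n-1)$. This exceeds $nQ$ by (8) and the choice of $v$. So the rule stops with positive probability at some history of at most $n-1$ draws that consists of one $v$ and otherwise zeros.

Now consider the vector with one $v$, one $U$, and zeros elsewhere. Starting with probability $Q$ and searching until $U$ appears would give regret exactly $nQ$. Relative to this plan, stopping after $k\ge1$ draws without having seen $U$ loses at least $U-v-(n-k+1)/2>0$ in expectation, and continuing after $U$ cannot help. The history found above has positive probability under this vector. So regret exceeds $nQ$, a contradiction. ∎

### A.9 Proof of Theorem 4

**The ladder.** Take any rule with maximal regret at most $C$. Exhaustive search is one such rule.

Let $J=\lfloor1/(eC)\rfloor$, and let $\omega_0$ be the zero vector. For $0\le j<J$, obtain $\omega_{j+1}$ from $\omega_j$ by drawing box $i$ with probability $c_i/C$, independently, and overwriting its reward with $(j+1)eC$. Let $\sigma_j$ be the expected total cost of the boxes left unopened under $\omega_j$.

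The searches under $\omega_j$ and $\omega_{j+1}$ agree until the overwritten box is opened. That box is therefore missed with probability $\sigma_j/C$, and missing it lowers the DM's reward by at least $eC$. The oracle earns at least $(j+1)eC-\bar c$. So expected regret under $\omega_{j+1}$ is at least
$$e\sigma_j+(C-\sigma_{j+1})-\bar c.$$
Since this is at most $C$, we get $\sigma_{j+1}-\bar c\ge e\sigma_j-2\bar c\ge e(\sigma_j-\bar c)$. Together with $\sigma_J\le C$, this yields
$$\sigma_0\le Ce^{-J}+\bar c\le e\,Ce^{-1/(eC)}+\bar c.$$
Regret under $\omega_0$ is $C-\sigma_0$, and the opt-out probability is at most $\sigma_0/C$. This proves the upper bound on $C-R^{\rm one}$ and the last claim of the theorem.

**A matching rule.** Measure payoffs in units of $C$, so that total cost is $1$ and the top reward is $U=1/C$. For $x\in[0,U]$, define
$$y(x)=\tfrac15e^{-(U-x)/e},\qquad y_0=y(0),\qquad \psi(x)=y(x)+2y(x)^2-\tfrac12y_0.$$
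The function $\psi$ is increasing, with values in $(0,1)$.

Give the boxes independent uniform labels in $[0,1]$, and consider them in decreasing order of labels. With best reward $x$ in hand, initially zero, open the next box if its label exceeds $\psi(x)$. Otherwise stop.

Fix a reward vector with maximum $M$, held by box $j$. Another box stays closed whenever its label is below both $\psi(M)$ and the label of $j$. This event has probability $\psi(M)-\psi(M)^2/2$. The expected cost saved is therefore at least $\psi(M)-\psi(M)^2/2-\bar c/C$.

Next, condition on the other labels, and let $x\le M$ be the reward the rule would end with if box $j$ were absent. The actual search ends with at least $x$, and it finds $M$ whenever the label of $j$ exceeds $\psi(x)$. So the expected shortfall from $M$ is at most $\psi(x)(M-x)$.

The oracle earns at most $M$. It therefore remains to show that, for $0\le x\le M\le U$,
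$$\psi(M)-\tfrac12\psi(M)^2-\psi(x)(M-x)\ge\tfrac14y_0. \tag{9}$$

Put $\Delta=M-x$ and $Y=y(M)\le1/5$. Since $\psi(M)\le\frac75Y$,
$$\psi(M)-\tfrac12\psi(M)^2\ge Y+Y^2-\tfrac12y_0.$$
Since $y(x)=Ye^{-\Delta/e}$ and $\Delta e^{-2\Delta/e}\le1/2$,
$$\psi(x)\Delta\le y(x)\Delta+Y^2-\tfrac12y_0\Delta.$$
Using $e^{\Delta/e}\ge\Delta$ and $y(x)\ge y_0$, the left side of (9) is thus at least
$$y(x)\big(e^{\Delta/e}-\Delta\big)+\tfrac12y_0(\Delta-1)\ge y_0\Big(e^{\Delta/e}-\frac\Delta2-\frac12\Big).$$
Finally, $e^{\Delta/e}\ge\frac34(1+\Delta/e)+\frac14\Delta\ge\frac34+\frac\Delta2$, which proves (9). In the original units, $y_0/4$ equals $\frac1{20}Ce^{-1/(eC)}$. ∎
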